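# How much homology determines a connection matrix?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harker, Mischaikow and Spendlove proved that the Conley complex of a poset-graded chain complex determines its persistent homology. We prove sharp converses over every field.

- The persistent homology groups determine the Conley complex exactly when the Hasse diagram of the poset is a disjoint union of paths.
- The homology braid determines it for all $d$-parameter filtrations exactly when $d\le2$.
- Homology with twisted coefficients always determines it, but from three parameters on no fixed bound on the rank of the coefficients suffices.

The three-parameter example gives two non-conjugate connection matrices for one Morse decomposition of a flow on the 3-torus. It contradicts the main theorem of a recent paper of Spendlove and Vandervorst.

## 1. Introduction

### 1.1 Setting

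Throughout, $k$ is a field, posets are finite, and subposets carry the induced order. The *dimension* of a poset is the least $d$ for which it is a subposet of $\mathbb R^d$.

A *$P$-graded complex* is a chain complex with a decomposition $C=\bigoplus_{p\in P}C^p$ into graded subspaces, such that the block $\partial^{pq}\colon C^q\to C^p$ vanishes unless $p\le q$. Linear maps of this triangular shape are called *filtered*. Complexes have finite total dimension unless stated otherwise. For example, a $d$-parameter filtration of a finite cell complex, with one birth grade per cell, gives a complex graded by a poset of dimension at most $d$.

Write $C\simeq D$ if $C$ and $D$ are chain equivalent through filtered maps and filtered homotopies. A complex is *strict* if every $\partial^{pp}$ vanishes. A *Conley complex* of $C$ is a strict complex equivalent to $C$, and its differential is a *connection matrix*. Conley complexes exist and are unique up to filtered isomorphism [HMS]. So $C\simeq D$ if and only if their Conley complexes are isomorphic.

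For a convex set $I\subseteq P$, let $C^I=\bigoplus_{p\in I}C^p$, with differential $(\partial^{pq})_{p,q\in I}$. The groups $H_*(C^{\{p\}})$ are the *Conley indices*. We compare three invariants.

**Persistent homology groups.** These are the images of $H_j(C^a)\to H_j(C^b)$ for down-sets $a\subseteq b$. Their dimensions are denoted $\beta_j^{a,b}$.

**The homology braid** $\mathfrak B(C)$ [Fr2]. It consists of the groups $H_*(C^I)$ for convex $I$, together with the long exact sequences of
$$0\to C^J\to C^I\to C^{I\setminus J}\to0\qquad(J\text{ a down-set of }I).$$
A morphism of braids is a family of degree-preserving linear maps commuting with these sequences. The same data, indexed by pairs of down-sets, form the Cartan–Eilenberg system of [SV].

**Twisted homology.** A *coefficient system* $F$ is a functor from $P^{\mathrm{op}}$ to finite-dimensional vector spaces, with maps $F_{pq}\colon F(q)\to F(p)$ for $p\le q$. Its *rank* is $\max_p\dim F(p)$. Put
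$$C(F)=\bigoplus_pC^p\otimes_kF(p),\qquad \partial=\sum_{p\le q}\partial^{pq}\otimes F_{pq},\qquad H_*(C;F)=H_*(C(F)).$$
Filtered maps act on $C(F)$ by the same formula, and $C(F)$ is exact in $F$.

Let $\mathcal H_r(C)$ consist of the groups $H_*(C;F)$ for all $F$ of rank at most $r$. It also includes the maps induced by morphisms of such systems and the connecting maps of short exact sequences of such systems. A morphism $\mathcal H_r(C)\to\mathcal H_r(D)$ is a family of degree-preserving linear maps commuting with all of these. We allow $r=\infty$.

For convex $I$, let $k_I$ be the system equal to $k$ on $I$, with identity maps, and zero elsewhere. Then $C(k_I)=C^I$. So $\mathcal H_1$ determines the braid, and the braid determines the persistent homology groups.

### 1.2 Previous results

The main theorem of Harker, Mischaikow and Spendlove [HMS, Theorem 1.1] says that a complex and its Conley complex have isomorphic persistent homology groups. They also show that the braid is preserved. Later work gave new constructions and algorithms [MW, DLMS, DHL, TYP].

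The converse question is whether these invariants determine the Conley complex.

- Bifiltered complexes with isomorphic persistence modules need not be equivalent [FK].
- For the braid, the question goes back to conjectures of Robbin and Salamon [RS]; see the account in [SV].
- Franzosa and Mischaikow [FM] proved that connection matrices with the same braid are conjugate when the order is series-parallel. Such orders form a proper subclass of the posets of dimension at most two.
- Spendlove and Vandervorst [SV] state the converse for every finite poset: strict $P$-graded differential vector spaces are filtered isomorphic if and only if their Cartan–Eilenberg systems are isomorphic. Theorem A of their arXiv version states this for free abelian groups. Theorem B below shows that both statements are false.

### 1.3 Results

Call a poset an *accordion* if its Hasse diagram is a disjoint union of paths, with any orientation. Call it *diamond-free* if distinct lower covers of an element never have a common lower bound. Equivalently, every interval is a chain.

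**Theorem A.** *Let $P$ be a subposet of $Q\times A$, where $Q$ is diamond-free and $A$ is an accordion. In particular, $P$ may be any poset of dimension at most two. Then for $P$-graded complexes,*
$$C\simeq D\iff\mathfrak B(C)\cong\mathfrak B(D).$$
*If $A$ is a chain, then for every braid isomorphism $\theta$ there is a filtered equivalence inducing $\theta$ on $H_*(C^{\{p\}})$ and $H_*(C^{\downarrow p})$ for all $p$.*

**Theorem B.** *There is a 24-element subposet $T\subset\{0,\dots,5\}^3$ with the following properties over every field.*

1. *There are strict $T$-graded complexes of dimension 144 that have isomorphic braids but are not filtered isomorphic, even if the homological degree is forgotten. If $|k|\ge5$, there is such a pair of dimension 48 whose connection matrices differ in one entry.*
2. *A smooth flow on the 3-torus has a Morse decomposition, ordered by $T$, with two connection matrices in Franzosa's sense that are not conjugate by any filtered isomorphism.*
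3. *For every $r\ge1$ there are non-isomorphic strict $T$-graded complexes of dimension $O(r^2)$ with isomorphic $\mathcal H_r$.*

**Corollary.** *The braid determines the Conley complex over all posets of dimension at most $d$ if and only if $d\le2$.*

The next theorem settles the literal converse of [HMS, Theorem 1.1].

**Theorem C.** *The persistent homology groups determine every $P$-graded complex up to $\simeq$ if and only if $P$ is an accordion.*

For arbitrary posets, the following takes the place of the statement in [SV].

**Proposition D.** *Let $P$ be any poset, and suppose the Conley complex of $C$ has dimension at most $n$, where $n\ge1$. Then $C\simeq D$ if and only if $\mathcal H_n(C)\cong\mathcal H_n(D)$.*

Thus over $T$, the coefficient rank needed to recognise Conley complexes of dimension at most $n$ is $\Omega(\sqrt n)$ and at most $n$.

**Credit.** The new results are Theorems A, B and C. Proposition D rests on a lifting argument of classical type (compare Dold [Do]), for which I claim no novelty. Accordions play an analogous role in filtered $K$-theory [MN, BK], and Proposition 4.1 is a field analogue of the positive result there. The counterexamples use composites of "ghost" maps, an idea from [Ke, Ch]. Oppermann [Op] obtained such composites from families of modules.

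## 2. Preliminaries

**Lemma 2.1.** *Let $\phi\colon C\to D$ be a filtered chain map. Suppose it induces an isomorphism on the homology of every singleton $\{p\}$, or of every principal down-set $\downarrow p$. Then $\phi$ is a filtered equivalence.*

*Proof.* If $\phi$ induces an isomorphism for each point of a convex set $I$, then it does so for $I$: remove maximal points one at a time and use the five lemma. By induction on $p$, the long exact sequence of $(\downarrow p)\setminus\{p\}\subset{\downarrow p}$ then shows that the second hypothesis implies the first.

Under the first hypothesis, replace $C$ and $D$ by Conley complexes. The diagonal blocks of $\phi$ are then invertible, so $\phi$ has a filtered inverse. ∎

Coefficient systems are the finite-dimensional modules over an incidence algebra, which has finite global dimension. The indecomposable projectives are the $k_{\downarrow q}$, and $\operatorname{Hom}(k_{\downarrow q},F)=F(q)$. If $P$ is diamond-free, coefficient systems are the representations of the Hasse quiver, with arrows pointing down. In that case subobjects of projectives are projective.

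To a $P$-graded complex $C$ attach the projective systems
$$E_j=\bigoplus_q(C_j^q)^*\otimes k_{\downarrow q},\qquad\text{so that}\qquad E_j(p)=\bigoplus_{q\ge p}(C_j^q)^*.$$
The transpose of $\partial$ gives morphisms $d_j\colon E_{j-1}\to E_j$ with $d_{j+1}d_j=0$. Put
$$B_j=\operatorname{im}d_j,\qquad W_j=E_j/B_j.$$
The systems $E_j,B_j,W_j$ have rank at most $\dim C_j$. We use three identifications, all immediate from the definitions.

**(I1)** For any $P$-graded complex $D$, the space $D_i(E_j)$ is the space of filtered maps $C_j\to D_i$. The differential of $D(E_j)$ is $\psi\mapsto\partial\psi$. The morphism $d_{j+1}$ acts by $\psi\mapsto\psi\partial$. In particular, $\psi\partial=0$ if $\psi\in D_i(B_j)$.

**(I2)** Let $1_j\in C_j(E_j)$ be the identity of $C_j$. Then $\alpha\mapsto\alpha_*1_j$ identifies the complex $\operatorname{Hom}(E_\bullet,F)$ with $C(F)$. Let $u_j\in C_j(W_j)$ be the image of $1_j$. It is a cycle, and $\alpha\mapsto\alpha_*u_j$ identifies $\operatorname{Hom}(W_j,F)$ with the $j$-cycles of $C(F)$.

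**(I3)** Transposition identifies filtered maps with maps of projective systems in the opposite direction. So $C\mapsto E_\bullet$ is a bijection from $\simeq$-classes to isomorphism classes in the bounded derived category $\mathcal D^b$ of coefficient systems. Moreover
$$H_j(C;F)=\operatorname{Hom}_{\mathcal D^b}(E_\bullet,F[-j]).$$

## 3. Lifting maps from homology

**Lemma 3.1.** *If $r\ge\max_j\dim C_j$, every morphism $\theta\colon\mathcal H_r(C)\to\mathcal H_r(D)$ is induced by a filtered chain map.*

*Proof.* Choose a cycle $v_j\in D_j(W_j)$ representing $\theta[u_j]$, and lift it to $\psi_j\in D_j(E_j)$.

Let $\delta$ be the connecting map of $0\to B_j\to E_j\to W_j\to0$. Let $e_j\colon W_{j-1}\to B_j$ be induced by $d_j$. The identity $\partial\,1_j=1_{j-1}\partial$ gives
$$\delta[u_j]=(e_j)_*[u_{j-1}].$$
Applying $\theta$ gives $\delta[v_j]=(e_j)_*[v_{j-1}]$ in $H_{j-1}(D;B_j)$. That is,
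$$\partial\psi_j-\psi_{j-1}\partial=\partial b_j\qquad\text{for some }b_j\in D_j(B_j).$$

Set $\phi_j=\psi_j-b_j$. Since $b_{j-1}\partial=0$ by (I1), we have
$$\partial\phi_j=\psi_{j-1}\partial=\phi_{j-1}\partial.$$
So $\phi$ is a filtered chain map, and it sends $u_j$ to $v_j$. By (I2), every class in $H_j(C;F)$ has the form $\alpha_*[u_j]$. Both $\phi_*$ and $\theta$ send this class to $\alpha_*[v_j]$. ∎

**Proof of Proposition D.** A filtered equivalence induces chain equivalences $C(F)\to D(F)$, naturally in $F$. So it induces an isomorphism on $\mathcal H_n$.

Conversely, replace $C$ by its Conley complex and lift the given isomorphism using Lemma 3.1. The lift induces an isomorphism for each $F=k_{\{p\}}$, so Lemma 2.1 applies. ∎

**Lemma 3.2.** *Let $P$ be diamond-free. A filtered chain map $\phi\colon C\to D$ that induces zero on $\mathcal H_\infty$ is filtered null-homotopic.*

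*Proof.* Since $\phi_*[u_j]=0$, we can write $\phi_j=\partial s_j+b_j$ with $s_j\in D_{j+1}(E_j)$ and $b_j\in D_j(B_j)$. The chain map $\phi'=\phi-\partial s-s\partial$ satisfies
$$\phi'_j=b_j-s_{j-1}\partial\in D_j(B_j).$$
Hence $\partial\phi'_j=\phi'_{j-1}\partial=0$.

The system $B_j$ is projective, so the surjection $E_{j-1}\to B_j$ has a section. This section sends the cycle $\phi'_j$ to some $t_{j-1}\in D_j(E_{j-1})$ with $\partial t_{j-1}=0$ and $t_{j-1}\partial=\phi'_j$. Thus $\phi'=\partial t+t\partial$. ∎

## 4. Two parameters: proof of Theorem A

We use Gabriel's theorem [Ga]. A connected quiver has finitely many indecomposable representations exactly when it has Dynkin type $A$, $D$ or $E$. In that case the indecomposables correspond to the positive roots through their dimension vectors. In particular, the indecomposable systems on an accordion are the $k_I$ with $I$ a subpath.

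**Proposition 4.1.** *Over an accordion, filtered homotopy classes of filtered chain maps $C\to D$ correspond bijectively to braid morphisms $\mathfrak B(C)\to\mathfrak B(D)$.*

*Proof.* By Lemmas 3.1 and 3.2, it suffices to extend each braid morphism $\theta$ uniquely to $\mathcal H_\infty$. Let $I$ and $J$ be subpaths.

*Morphisms.* A nonzero morphism $k_I\to k_J$ is given by scalars at the points of $K=I\cap J$. These scalars agree along edges, and $K$ is connected. So the morphism is a multiple of a composite
$$k_I\twoheadrightarrow k_K\hookrightarrow k_J.$$
Both factors induce maps of the braid, so $\theta$ commutes with the morphism.

Every system is a direct sum of such $k_I$. Therefore $\theta$ extends uniquely to a natural transformation on all systems. The extension agrees with $\theta$ on disconnected convex sets, because the inclusions of their components induce maps of the braid.

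*Connecting maps.* The connecting map of an extension depends linearly on its class in $\operatorname{Ext}^1$, and it is natural under pullback and pushout. So it suffices to treat a spanning set of $\operatorname{Ext}^1(k_I,k_J)$.

An extension of quiver representations is specified by an off-diagonal block at each arrow. Hence this group is spanned by classes $\xi_\alpha$, one for each arrow $\alpha\colon q\to p$ with $q\in I$ and $p\in J$. The class $\xi_\alpha$ has off-diagonal entry $1$ at $\alpha$ and $0$ elsewhere.

Deleting $\alpha$ cuts its path into two sides. Let $I'$ be the part of $I$ on the side of $q$, and $J'$ the part of $J$ on the side of $p$. Then $\xi_\alpha$ is obtained from
$$0\to k_{J'}\to k_{J'\cup I'}\to k_{I'}\to0$$
by pullback along $k_I\twoheadrightarrow k_{I'}$ and pushout along $k_{J'}\hookrightarrow k_J$. The connecting map of this sequence belongs to the braid. So $\theta$ commutes with the connecting map of $\xi_\alpha$. ∎

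**Proof of Theorem A.** The forward implication is clear. Let $\theta\colon\mathfrak B(C)\to\mathfrak B(D)$ be an isomorphism.

Regard $C$ and $D$ as $(Q\times A)$-graded, with zero components outside $P$. This does not change which maps are filtered. The formula $\theta_I=\theta_{I\cap P}$ defines a braid isomorphism over $Q\times A$.

For $q\in Q$, let $C_{\le q}=C^{(\downarrow q)\times A}$, regarded as an $A$-graded complex. For convex $J\subseteq A$ we have $(C_{\le q})^J=C^{(\downarrow q)\times J}$. So $\theta$ restricts to morphisms of braids over $A$,
$$\theta^q\colon\mathfrak B(C_{\le q})\to\mathfrak B(D_{\le q}).$$
These commute with the maps induced by the inclusions for $r\le q$.

We construct $A$-filtered chain maps $\phi^q\colon C_{\le q}\to D_{\le q}$ that induce $\theta^q$ and restrict to $\phi^r$ for every $r\le q$. Suppose this has been done below $q$, and let $r_1,\dots,r_m$ be the lower covers of $q$.

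By Proposition 4.1, some $A$-filtered chain map $\psi$ induces $\theta^q$. The two maps $\psi|_{C_{\le r_i}}$ and $\phi^{r_i}$ from $C_{\le r_i}$ to $D_{\le q}$ induce the same braid morphism. By Proposition 4.1 again,
$$\psi|_{C_{\le r_i}}-\phi^{r_i}=\partial s_i+s_i\partial$$
for some $A$-filtered $s_i$.

Since $Q$ is diamond-free, the sets $\downarrow r_i$ are pairwise disjoint. Thus, as an $A$-graded vector space,
$$C_{\le q}=C^{\{q\}\times A}\oplus\bigoplus_iC_{\le r_i}.$$
Let $s$ be zero on the first summand and $s_i$ on $C_{\le r_i}$. Each $C_{\le r_i}$ is a subcomplex, so $\phi^q=\psi-\partial s-s\partial$ has the required properties.

The maps $\phi^q$ glue to a chain map $\phi\colon C\to D$. It sends $C^{(q,a)}$ into $D^{(\downarrow q)\times(\downarrow a)}$, so it is filtered. It induces $\theta$ on every set
$$P\cap\big((\downarrow q)\times J\big),\qquad J\subseteq A\text{ convex}.\tag{1}$$
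These sets include the principal down-sets of $P$. By Lemma 2.1, $\phi$ is an equivalence.

Finally, suppose $A$ is a chain. Sort $P$ by its $A$-coordinate, breaking ties by a linear extension of $P$. Let $\ell(p)$ be the position of $p$ in this list. Then $p=(q,a)\mapsto(q,\ell(p))$ is again an order embedding into the product of $Q$ with a chain. For this embedding every singleton has the form (1), which proves the last assertion. ∎

**Remark.** Theorem A fails if the braid is replaced by the persistence modules $a\mapsto H_j(C^a)$ on all down-sets, with all their maps.

Take the two-dimensional poset $z_1<z_2<x,y<t$, with $x$ and $y$ incomparable. Let $V_i$ have generators $z_i,x,y$, in the grades of the same names and in degrees $0,1,1$, with $\partial x=\partial y=z_i$. Obtain $\bar V_i$ by adding a generator $t$ with $\partial t=x-y$.

Adding $t$ does not change $H_0$, and the modules $H_1$ do not depend on $i$. So $\bar V_1\oplus V_2$ and $V_1\oplus\bar V_2$ have isomorphic persistence modules. But the composite of connecting maps from $\{t\}$ through $\{x\}$ to $\{z_2\}$ vanishes only for the first complex.

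## 5. Persistent homology groups: proof of Theorem C

We use two standard theorems about finite-dimensional algebras.

- **Auslander** (see [Bo]). If $M,N$ are finite-dimensional modules and $\dim\operatorname{Hom}(M,F)=\dim\operatorname{Hom}(N,F)$ for every finite-dimensional $F$, then $M\cong N$.
- **Happel** [Ha, Chapter I.4]. If the global dimension is finite, every indecomposable $Z\in\mathcal D^b$ lies in a triangle $Z\to Y\to Z'\to Z[1]$ with this property: a morphism out of $Z$ factors through $Y$ exactly when it is not a split monomorphism.

The long exact sequence of a pair gives
$$\dim H_j(C^{b\setminus a})=(\beta_j^{b,b}-\beta_j^{a,b})+(\beta_{j-1}^{a,a}-\beta_{j-1}^{a,b}).$$
Every convex set is a difference of down-sets, and our complexes are bounded. So, by induction on $j$, knowing all $\beta_j^{a,b}$ is equivalent to knowing all $\dim H_j(C;k_I)$.

**Sufficiency.** Let $P$ be an accordion, and assume without loss of generality that $C$ is strict. By Gabriel's theorem, the numbers $\dim H_j(C;k_I)$ determine $\dim H_j(C;F)$ for every $F$. By strictness, they also determine every $\dim C_j^p$, and hence $\dim C_j(F)$.

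By (I2),
$$\dim H_j(C;F)=\dim\operatorname{Hom}(W_j,F)+\dim\operatorname{Hom}(W_{j+1},F)-\dim C_{j+1}(F).$$
Descending induction on $j$ and Auslander's theorem now determine every $W_j$ up to isomorphism.

This determines the dimension vector of $B_j$. Since $B_j$ is projective and the $k_{\downarrow q}$ have linearly independent dimension vectors, it determines $B_j$. Projectivity also gives
$$W_j\cong H^j(E_\bullet)\oplus B_{j+1}.$$
By Krull–Schmidt, every $H^j(E_\bullet)$ is determined. Over a hereditary algebra, an object of $\mathcal D^b$ is the sum of its shifted cohomology modules. So $C$ is determined, by (I3).

**Necessity.** Suppose the persistent homology groups determine all $P$-graded complexes. We first show that every indecomposable $Z\in\mathcal D^b$ is a shift of some $k_I$ with $I$ connected and convex.

Suppose $Z$ is not, and take Happel's triangle. For each $V=k_I[j]$ with $I$ connected, $V$ is indecomposable, so no map $Z\to V$ is a split monomorphism. Hence $\operatorname{Hom}(Y,V)\to\operatorname{Hom}(Z,V)$ is onto for all these $V$. The long exact sequence gives
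$$\dim\operatorname{Hom}(Y,V)=\dim\operatorname{Hom}(Z\oplus Z',V).$$
By additivity this holds for all convex $I$.

For $V=Z$ the same restriction map is not onto, so the left side is strictly smaller than the right. Thus $Y\not\cong Z\oplus Z'$. By (I3), these two objects give inequivalent complexes with the same persistent homology groups. This is a contradiction.

In particular, every object of $\mathcal D^b$ is the sum of its shifted cohomology modules. So for systems $M,N$, the cone of any $\xi\colon M\to N[2]$ is isomorphic to $M[1]\oplus N[2]$. If $\xi\ne0$, the long exact sequence for $\operatorname{Hom}(M,-)$ would give
$$\dim\operatorname{Hom}(M,\operatorname{cone}\xi)<\dim\operatorname{Hom}(M,M[1]\oplus N[2]).$$
Hence $\operatorname{Ext}^2$ vanishes, and subobjects of projectives are projective.

It follows that each $k_{(\downarrow q)\setminus\{q\}}$ is projective. So $(\downarrow q)\setminus\{q\}$ is a disjoint union of principal down-sets, and $P$ is diamond-free.

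The Hasse quiver therefore has finitely many indecomposable representations, all of rank one. Types $D$ and $E$ have a positive root with a coefficient at least $2$. By Gabriel's theorem, every component has type $A$. ∎

## 6. Three parameters: proof of Theorem B

### 6.1 Two maps that vanish on homology

Let $X$ be a $P$-graded complex, possibly infinite-dimensional. Let $g,h\colon X\to X$ be filtered maps of degree $-1$ that anticommute with $\partial$. Define complexes $C$ and $C'$, both equal to $X_j\oplus X_{j-1}$ in degree $j$, by
$$\Delta(x,y)=(\partial x,\,-\partial y),\qquad\Delta'(x,y)=(\partial x,\ ghx-\partial y).\tag{2}$$
Call a coefficient system $F$ *blind* if $g$ and $h$ both induce zero on $H_*(X;F)$.

**Lemma 6.1.**

1. *For blind $F$ there are isomorphisms $\theta_F\colon H_*(C;F)\to H_*(C';F)$. They commute with all morphisms of blind systems, and with the connecting maps of all short exact sequences of blind systems.*
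2. *If $H_*(X;F)$ is finite-dimensional and $gh$ acts nontrivially on it, then $\dim H_*(C';F)<\dim H_*(C;F)$.*

*Proof.* Let $\Sigma X$ be $X$ with degrees raised by one and differential $-\partial$. Then $C=X\oplus\Sigma X$, and there is an exact sequence
$$0\to\Sigma X\xrightarrow{\ \iota\ }C'\xrightarrow{\ \pi\ }X\to0.$$
It stays exact with coefficients in any $F$, and its connecting map is $(gh)_*$. This proves part 2.

For part 1, let $G=X\oplus X$ with differential $(x,y)\mapsto(\partial x,\,hx+\partial y)$. Let $\rho\colon G\to X$ be the first projection. Define $\Phi\colon G\to C'$ by $\Phi(x,y)=(x,gy)$. This is a filtered chain map, because
$$\Delta'(x,gy)=(\partial x,\ ghx-\partial gy)=(\partial x,\ g(hx+\partial y)).$$

Take homology with coefficients in a blind system. Since $h_*=0$, the map $\rho_*$ is onto. Its kernel consists of the classes $[(0,y)]$ with $y$ a cycle, and $\Phi_*$ sends such a class to $\iota_*g_*[y]=0$. So there is a unique map
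$$\sigma_F\colon H_*(X;F)\to H_*(C';F)\qquad\text{with}\qquad\sigma_F\rho_*=\Phi_*.$$

From $\pi\Phi=\rho$ we get $\pi_*\sigma_F=\mathrm{id}$. Also $\iota_*$ is injective, because $(gh)_*=0$. Hence $\theta_F=(\sigma_F,\iota_*)$ is an isomorphism.

The maps $\rho_*,\Phi_*,\iota_*$ come from filtered chain maps. So they commute with morphisms of systems and with connecting maps. Since $\rho_*$ is onto, so does $\sigma_F$. ∎

If $\partial,g,h$ all have zero diagonal blocks, then $\theta$ is the identity on the Conley indices.

### 6.2 The poset and the basic complex

For $m\ge2$, let $Z_m$ be the face poset of an $m$-gon. Its elements are $v_i,e_i$ for $i\in\mathbb Z/m$, with $v_i,v_{i+1}<e_i$. Set
$$T=Z_2\times Z_3.$$
This is the face poset of the torus $\mathbb R^2/(2\mathbb Z\times3\mathbb Z)$, cut into six unit squares. It has 24 elements.

**Lemma 6.2.** *$T$ is a subposet of $\{0,\dots,5\}^3$.*

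*Proof.* Identify $Z_2$ with $\{(0,1),(1,0),(1,2),(2,1)\}\subset\mathbb Z^2$. Identify $Z_3$ with the nonempty proper subsets of $\{1,2,3\}$. Send $((s,t),S)$ to the point $x$ with
$$x_i=t+3\ \text{ for }i\in S,\qquad x_i=s\ \text{ for }i\notin S.$$
Then $x\le x'$ forces $S\subseteq S'$. A coordinate in $S$ gives $t\le t'$, and a coordinate outside $S'$ gives $s\le s'$. Conversely, these three conditions imply $x\le x'$. ∎

Let $R$ be a commutative $k$-algebra with units $\lambda,\mu$. Let $U_m(\lambda)$ be the free $R$-complex with the $v_i$ in degree $0$, the $e_i$ in degree $1$, and
$$\partial e_i=v_{i+1}-v_i\quad(0\le i<m-1),\qquad\partial e_{m-1}=\lambda v_0-v_{m-1}.$$
Define the strict $T$-graded complex
$$X(R;\lambda,\mu)=U_2(\lambda)\otimes_RU_3(\mu).$$
It is the cellular complex of the torus with monodromies $\lambda$ and $\mu$. Tensor products of maps follow the Koszul sign rule.

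We also need coefficient systems that undo the monodromy. On $Z_2$, give the relation $v_0<e_1$ weight $\lambda$. On $Z_3$, give $v_0<e_2$ weight $\mu$. Give all other relations weight $1$, and for $p\le q$ in $T$ let $w(p,q)$ be the product of the two weights.

For an $R$-module $M$ of finite $k$-dimension, define a system $F_M$ by
$$F_M(p)=M,\qquad(F_M)_{pq}=w(p,q)^{-1}.$$
The complex $X(R;\lambda,\mu)(F_M)$ has $R\otimes_kM$ at each cell. Its monodromies are $\lambda\otimes\lambda^{-1}$ and $\mu\otimes\mu^{-1}$.

### 6.3 Proof of Theorem B(1)

Call a pair of units $(\lambda,\mu)$ *admissible* if
$$\lambda-1,\qquad\mu-1,\qquad\lambda\mu-1,\qquad\lambda-\mu$$
are also units.

**Lemma 6.3.** *If $(\lambda,\mu)$ is admissible and $I\subseteq T$ is convex, then $X(R;\lambda,\mu)^I$ has an $R$-linear map $\tau$ of degree $1$ with $\partial\tau\partial=\partial$.*

*Proof.* A matrix $N$ with free cokernel admits $N'$ with $NN'N=N$, because its image is a projective direct summand. The existence of $N'$ is preserved by transposition. So it suffices to show that $\partial_1$ and the transpose of $\partial_2$, restricted to $I$, have free cokernels.

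Before restriction, these are weighted incidence matrices of two graphs: the 1-skeleton of the torus and its dual graph. Each is a $2\times3$ grid graph embedded in the torus.

After restriction, each nonzero column has one or two nonzero entries, and these are units. A column with one entry kills a generator. A column with two entries identifies two generators up to a monomial. Following these identifications around a cycle of homology class $(a,b)$ multiplies a generator by $(\lambda^a\mu^b)^{\pm1}$.

Form the graph whose vertices are the rows in $I$ and whose edges are the two-entry columns. Choose a spanning tree in each component. That component contributes a summand $R/\mathfrak a$ to the cokernel. Here $\mathfrak a=R$ if some generator of the component is killed. Otherwise $\mathfrak a$ is generated by the elements $\lambda^a\mu^b-1$ of the fundamental cycles.

A fundamental cycle is a simple closed curve on the torus, so its class is zero or primitive. It has at most six edges, so $2|a|+3|b|\le6$. The only possible nonzero classes are
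$$\pm(1,0),\qquad\pm(0,1),\qquad\pm(1,1),\qquad\pm(1,-1).$$
By admissibility, each $\lambda^a\mu^b-1$ is therefore zero or a unit. So each summand is $R$ or $0$. ∎

**Proposition 6.4.** *Let $R$ be finite-dimensional over $k$, with trace $\operatorname{Tr}_{R/k}$ not identically zero. Let $(\lambda,\mu)$ be admissible and $X=X(R;\lambda,\mu)$. Then there are $g,h$ such that the complexes (2) are strict and satisfy:*

- *their braids are isomorphic, by an isomorphism that is the identity on Conley indices;*
- *$\dim H_*(C';F)<\dim H_*(C;F)$ for some $F$.*

*Proof.* On $U_m$, let $\eta$ send $e_{m-1}$ to $v_0$ and all other basis elements to zero. Put
$$h=\eta\otimes1,\qquad g=1\otimes\eta.$$
These maps are filtered, with zero diagonal blocks. The composite $gh$ sends $e_1\otimes e_2$ to $v_0\otimes v_0$ and kills every other cell.

*The braids agree.* Work over $R[\varepsilon]$ with $\varepsilon^2=0$. Then $\tilde\partial=\partial+\varepsilon h$ is the differential of $X(R[\varepsilon];\lambda+\varepsilon,\mu)$. In particular, $h$ anticommutes with $\partial$.

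The pair $(\lambda+\varepsilon,\mu)$ is admissible. For convex $I$, take $\tau$ from Lemma 6.3 for this complex, and let $z$ be a cycle of $X^I$. Then
$$z-\tau\tilde\partial z=z-\varepsilon\tau hz$$
is a $\tilde\partial$-cycle of the form $z+\varepsilon z'$ with $z'\in X^I$. Hence $hz+\partial z'=0$, so $h$ induces zero on $H_*(X^I)$.

The same argument with $(\lambda,\mu+\varepsilon)$ applies to $g$. So every $k_I$ is blind, and Lemma 6.1(1) gives the braid isomorphism.

*Twisted homology differs.* Take $M=\operatorname{Hom}_k(R,k)$. Then $R\otimes_kM=\operatorname{End}_k(R)$, and the monodromies of $X(F_M)$ act by conjugation.

For $c\in R$, put the endomorphism "multiply by $c$" on each of the six squares. Conjugation by $\lambda$ and $\mu$ fixes it, so this chain is a 2-cycle. The map $gh$ sends it to multiplication by $c(\lambda\mu)^{-1}$, placed at the vertex $v_0\otimes v_0$.

The sum of the traces over all vertices vanishes on boundaries. Choose $c$ with $\operatorname{Tr}_{R/k}(c(\lambda\mu)^{-1})\ne0$. Then $(gh)_*\ne0$ on $H_*(X;F_M)$, and Lemma 6.1(2) applies. ∎

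The total dimension of $H_*(C;F)$ is invariant under filtered chain isomorphisms, whether or not they preserve degree. So it remains only to choose $R$.

If $|k|\ge5$, take $R=k$, with $\lambda\notin\{0,1\}$ and $\mu\notin\{0,1,\lambda,\lambda^{-1}\}$. The two complexes have dimension 48, and $\Delta'-\Delta$ has exactly one nonzero entry.

Over an arbitrary field, take
$$R=k[t]/(t^3-t-1),\qquad\lambda=t,\qquad\mu=t^2.$$
The identities $t(t-1)(t+1)=1$ and $t^3-1=t$ show that this pair is admissible. Also $\operatorname{Tr}(1-t^2)=3-2=1$. The two complexes have dimension $2\cdot24\cdot3=144$. ∎

The construction of the braid isomorphism does not use that $k$ is a field. So the last example also works over $\mathbb Z$, where non-isomorphism follows by tensoring with $\mathbb Q$. This refutes the integral statement in [SV] as well.

### 6.4 Proof of Theorem B(2)

A connection matrix in Franzosa's sense is a strict differential on the sum of the Conley indices whose braid is isomorphic to the homology index braid, by an isomorphism that is the identity on the Conley indices [Fr1, Fr2].

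Choose $N\in\{5,7\}$ invertible in $k$, and let
$$\Lambda=\{(2a,3b):a,b\in\mathbb Z,\ a+2b\equiv0\pmod N\}.$$
On the 3-torus $(\mathbb R^2/\Lambda)\times S^1$, consider the flow
$$\dot x=-\sin2\pi x,\qquad\dot y=-\sin2\pi y,\qquad\dot z=0.$$
Project to the torus of §6.2. For $p\in T$, let the Morse set $M(p)$ be the preimage of the centre of the cell $p$. Its unstable set is the preimage of the open cell. So these sets form a Morse decomposition ordered by $T$.

For a down-set $a$, let $|a|$ be the preimage of the corresponding subcomplex. Let $V_a$ be the preimage of the closed $\tfrac14$-neighbourhood of that subcomplex in the sup metric. The $V_a$ are attracting blocks, and $a\mapsto V_a$ preserves unions and intersections. So they form an index filtration.

Each inclusion $|a|\subseteq V_a$ is a homotopy equivalence. The homology index braid is therefore the braid of the cellular chain complex. Giving $S^1$ one vertex and one edge, this complex is
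$$\tilde X\oplus\Sigma\tilde X,\qquad\tilde X=X\big(k[t]/(t^N-1);\,t,t^2\big).$$

Since $N$ is invertible,
$$k[t]/(t^N-1)=k\times R,\qquad R=k[t]/(1+t+\dots+t^{N-1}).$$
In $R$ we have $\prod_{i=1}^{N-1}(1-t^i)=N$, so $(t,t^2)$ is admissible. Also $\operatorname{Tr}(t)=-1$.

The cellular complex thus splits as $L\oplus C$, where $L$ comes from the factor $k$ and $C$ is as in Proposition 6.4. By that proposition, the differentials of $L\oplus C$ and $L\oplus C'$ are both connection matrices for this Morse decomposition. Their twisted homology has different dimensions, so they are not conjugate. ∎

### 6.5 Proof of Theorem B(3)

Fix $r$, and put $N=24r$ and $e=N(N+1)$. Let $S=k[x^{\pm1},y^{\pm1}]$ and $t=x-1$. Define
$$f_1=y-1-t^{N+1},\qquad f_2=t^{2e+1},\qquad M=S/(f_1,f_2)\cong k[t]/(t^{2e+1}).$$

The sequence $f_1,f_2$ is regular, so its Koszul complex $K$ is a free resolution of $M$. Write $K=\bigwedge_S(\omega_1,\omega_2)$, with differential $f_1\kappa_1+f_2\kappa_2$. Here $\kappa_i$ is the contraction with $\kappa_i(\omega_j)=\delta_{ij}$. Set
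$$Y=X(S;x,y),\qquad X=Y\otimes_SK,\qquad h=t^e(1\otimes\kappa_1),\qquad g=t^e(1\otimes\kappa_2).$$
The maps $g,h$ are filtered, have degree $-1$, and anticommute with the differential of $X$. Form $C$ and $C'$ by (2).

*Size.* These complexes are infinite-dimensional. However, every complex of vector spaces graded by a finite poset has a Conley complex [TYP, Theorem 1.1]. Each Conley index of $X$ is a shift of $M$. So the Conley complexes of $C$ and $C'$ have dimension at most $48(2e+1)=O(r^2)$.

*Every $F$ of rank at most $r$ is blind.* The total differential of $Y(F)$ is a square matrix over $S$ of size at most $N$. Its entries are $k$-linear combinations of $1,x,y$.

Let $m$ be a nonzero minor of the largest possible size, with $m=1$ if the matrix is zero. Then $\deg m\le N$. The adjugate of the corresponding submatrix, padded with zeros, gives an $S$-linear map $\tau$ with
$$\partial\tau\partial=m\partial.$$

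Expand $m$ in the monomials $t^i(y-1)^j$ with $i+j\le N$. In $M$ these become the distinct powers $t^{i+(N+1)j}$, all with exponent at most $e$. So the image of $m$ divides $t^e$ in $M$.

Let $z$ be a cycle of $Y(F)\otimes_SM$, and lift it to $\tilde z\in Y(F)$. Then $m\tilde z-\tau\partial\tilde z$ is a cycle of $Y(F)$ that reduces to $mz$. Hence $t^e[z]$ comes from $H_*(Y(F))$.

Since $Y(F)$ is a bounded free complex, the map
$$X(F)=Y(F)\otimes_SK\longrightarrow Y(F)\otimes_SM$$
is a quasi-isomorphism. So every class in $t^eH_*(X;F)$ is represented in the subcomplex $Y(F)\otimes_SK_0$. Both contractions vanish there. Thus $g_*=h_*=0$, and Lemma 6.1(1) gives $\mathcal H_r(C)\cong\mathcal H_r(C')$.

*The complexes are inequivalent.* The ring $S\otimes_kM$ is the Laurent polynomial ring over $M$ in the two monodromies $x\otimes x^{-1}$ and $y\otimes y^{-1}$. So $Y(F_M)$ is the cellular complex of the plane with coefficients in $M$.

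Its augmentation $Y(F_M)\to M$ is given by multiplication $S\otimes_kM\to M$ at each vertex. It is an $S$-linear quasi-isomorphism. Tensoring with $K$ gives a quasi-isomorphism
$$X(F_M)\longrightarrow M\otimes_SK$$
that commutes with $g$ and $h$. The target has zero differential, and in it
$$gh(\omega_1\wedge\omega_2)=\pm t^{2e}\ne0.$$
By Lemma 6.1(2), $C\not\simeq C'$. Their Conley complexes are the required pair. ∎

## 7. What remains open

Theorems A and B locate the threshold in terms of order dimension, but they do not classify the individual posets for which the braid is complete. I do not claim that $T$ is the smallest counterexample. The gap between the bounds $\Omega(\sqrt n)$ and $n$ on the necessary coefficient rank also remains.

## References

- **[BK]** R. Bentmann, M. Köhler, *Universal coefficient theorems for C\*-algebras over finite topological spaces*, arXiv:1101.5702.
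- **[Bo]** K. Bongartz, *A generalization of a theorem of M. Auslander*, Bull. London Math. Soc. 21 (1989).
- **[Ch]** J. D. Christensen, *Ideals in triangulated categories: phantoms, ghosts and skeleta*, Adv. Math. 136 (1998).
- **[DHL]** T. K. Dey, A. Haas, M. Lipiński, *Computing a connection matrix and persistence efficiently from a Morse decomposition*, arXiv:2502.19369.
- **[DLMS]** T. K. Dey, M. Lipiński, M. Mrozek, R. Slechta, *Computing connection matrices via persistence-like reductions*, arXiv:2303.02549.
- **[Do]** A. Dold, *Zur Homotopietheorie der Kettenkomplexe*, Math. Ann. 140 (1960), 278–298.
- **[FK]** U. Fugacci, M. Kerber, *Chunk reduction for multi-parameter persistent homology*, arXiv:1812.08580.
- **[FM]** R. Franzosa, K. Mischaikow, *Algebraic transition matrices in the Conley index theory*, Trans. Amer. Math. Soc. 350 (1998).
- **[Fr1]** R. Franzosa, *Index filtrations and the homology index braid for partially ordered Morse decompositions*, Trans. Amer. Math. Soc. 298 (1986).
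- **[Fr2]** R. Franzosa, *The connection matrix theory for Morse decompositions*, Trans. Amer. Math. Soc. 311 (1989), 561–592.
- **[Ga]** P. Gabriel, *Unzerlegbare Darstellungen I*, Manuscripta Math. 6 (1972).
- **[Ha]** D. Happel, *Triangulated Categories in the Representation Theory of Finite Dimensional Algebras*, Cambridge University Press, 1988.
- **[HMS]** S. Harker, K. Mischaikow, K. Spendlove, *A computational framework for connection matrix theory*, J. Appl. Comput. Topol. 5 (2021); arXiv:1810.04552.
- **[Ke]** G. M. Kelly, *Chain maps inducing zero homology maps*, Proc. Cambridge Philos. Soc. 61 (1965).
- **[MN]** R. Meyer, R. Nest, *C\*-algebras over topological spaces: filtrated K-theory*, Canad. J. Math. 64 (2012).
- **[MW]** M. Mrozek, T. Wanner, *Connection matrices in combinatorial topological dynamics*, arXiv:2103.04269.
- **[Op]** S. Oppermann, *Lower bounds for Auslander's representation dimension*, Duke Math. J. 148 (2009).
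- **[RS]** J. Robbin, D. Salamon, *Lyapunov maps, simplicial complexes and the Stone functor*, Ergodic Theory Dynam. Systems 12 (1992), 153–183.
- **[SV]** K. Spendlove, R. Vandervorst, *Graded differential vector spaces, Cartan–Eilenberg systems and conjectures in Conley index theory*, J. Dynam. Differential Equations 38 (2026), 695–726; earlier version arXiv:2406.19977.
- **[TYP]** Á. Torras-Casas, K. M. Yim, U. Pennig, *Computing connection matrices of Conley complexes via algebraic Morse theory*, arXiv:2503.09301.
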